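# A short proof that cyclic amalgams with a free group have no isolated orders

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the theorem of Alonso and Brum that $F_n*_{\mathbb Z}H$ has no isolated left orders when $n\ge2$. We also reprove their two companion theorems on one-relator groups. Our proof of the last one gives the general case that they conjectured.

## 1. Results and earlier work

A left order on a group is *isolated* if there is a finite set $S$ such that it is the only left order making every element of $S$ positive. Throughout, $F$ is a free group with a basis $X$ of size $n\ge 2$.

**Theorem A.** Let $G=F*_{\mathbb Z}H$ be left orderable, where $H$ is any group. Then $G$ has no isolated left order.

**Theorem B.** For nontrivial $u,v\in F$, the group $\langle F,t\mid tut^{-1}=v\rangle$ has no isolated left order.

**Theorem C.** For every $k\ge1$ and all $w_1,\dots,w_k\in F$, the group $\langle F,t\mid tw_1\cdots tw_k=1\rangle$ has no isolated left order.

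Theorem C is vacuous when the group is not left orderable.

**Earlier work.** McCleary [M] proved that nonabelian free groups have no isolated left orders, and Navas [N] gave a dynamical proof. Rivas [R] extended this to free products. Alonso, Brum and Rivas [ABR] proved Theorem A when $H$ is free of finite rank, and when $H$ is countable and attached along $[a,b]\in F(a,b)$. Alonso and Brum [AB] proved Theorem A, which is their main theorem, Theorem B, and Theorem C for $k\le3$. They conjectured Theorem C for all $k$. I know of no other proof of their theorems.

**What is new.** We keep the strategy of [AB], which is to alter the action of $F$ on the line far to the right so as to create a stabilizer.

1. The difficulty in [AB] lies in a five-step perturbation lemma (Lemma 3.4 of the arXiv version). It tracks a threshold for each generator along several trajectories, and it needs a separate construction for powers of a commutator. We replace it by Lemma 2, which has no cases. The idea is to alter the action only when a trajectory reaches a *record* height, and to do so twice.
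2. One formula (Lemma 3) replaces the use of weak conjugacies, and no topology on the space of actions is needed. We also treat uncountable $H$ explicitly.
3. We prove the conjecture of [AB]. The tool is that every equation $g_kT\cdots g_1T=\mathrm{id}$ can be solved in $\mathrm{Homeo}_+(\mathbb R)$, and that partial solutions extend (Proposition 5).

Theorem A is proved in Sections 2–4. Apart from textbook facts, we quote only the *dynamical realization* (see [DNR, Chapter 1]):

> A countable left-ordered group $(G,<)$ has an action $\rho$ on $\mathbb R$ by increasing homeomorphisms such that $\gamma\mapsto\rho(\gamma)0$ is strictly increasing.

In particular, $G$ acts freely on the orbit of $0$.

## 2. Edges and orders

All actions are by increasing bijections of a linearly ordered set, which is $\mathbb R$ unless we say otherwise.

For a generator $b$, a *$b$-edge* of an action $\rho$ is a labelled pair $x\to\rho(b)x$. The letter $b^{-1}$ traverses such an edge backwards. The *path* of a word $w=a_m\cdots a_1$ from $p$ has vertices $p_0=p$ and $p_i=\rho(a_i)p_{i-1}$.

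An edge is *below $M$* if both its ends are $\le M$. We say that $\rho'$ *agrees with $\rho$ below $M$* if every edge of $\rho$ below $M$ is an edge of $\rho'$. Lowering $p$ lowers its whole path. Therefore:

$(*)$ If $\rho'$ agrees with $\rho$ below $M$, and the path of $w$ from $p$ is below $M$, then $\rho'(w)=\rho(w)$ on $(-\infty,p]$.

**Standard setup.** Let $(G,<)$ be a countable left-ordered group with a chosen generating set. Let $\rho$ be its dynamical realization, and let $S$ be a nonempty finite set of positive elements. Write each element of $S$ as a word, and let $B$ be the union of the paths of these words from $0$. This is a finite connected graph with vertices in the orbit of $0$.

By the following standard lemma, it suffices to find an action of $G$ that has all the edges of $B$ and is not free on the orbit of $0$.

**Lemma 1.** Suppose that an action of $G$ on an ordered set containing $\mathbb R$ has all the edges of $B$, and that some $c\neq1$ fixes $0$. Then each of $S\cup\{c\}$ and $S\cup\{c^{-1}\}$ is positive for some left order on $G$. In particular, $S$ does not isolate $<$.

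*Proof.* In this action $s\cdot0=\rho(s)0>0$ for all $s\in S$. Fix $\varepsilon=\pm1$. Declare $\gamma$ positive if $\gamma\cdot0>0$, or if $\gamma\cdot0=0$ and $\gamma^{\varepsilon}>1$. The positive elements form a semigroup that contains exactly one of $\gamma,\gamma^{-1}$ for each $\gamma\ne1$, so they define a left order. The two values of $\varepsilon$ give $c$ opposite signs. ∎

When prescribing new edges we use one observation.

$(**)$ Two $b$-edges $x\to y$ and $x'\to y'$ with $\max(x,y)\le\min(x',y')$ satisfy $x<x'$ and $y<y'$, unless $x=x'$ or $y=y'$. For consecutive edges of a path through three distinct points, either equality means that the two letters cancel.

## 3. Three lemmas

In this section $w=a_m\cdots a_1\in F$ is nontrivial and cyclically reduced. Extend its letters periodically by $a_{i+m}=a_i$. Then $a_{i+1}\ne a_i^{-1}$ for all $i\in\mathbb Z$.

**Lemma 2 (two records).** Let $\rho$ be an action of $F$ with $\rho(w)p>p$, and let $M$ be the highest vertex of the path of $w$ from $p$. There is an action $\rho'$ of $F$, agreeing with $\rho$ below $M$, such that a conjugate of a generator fixes $p$ and $\rho'(w)^kp\to+\infty$ as $k\to+\infty$.

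*Proof.* Consider the ray $p_i=\rho(a_i\cdots a_1)p$, $i\ge0$. Call $j$ a *record* if $p_j>p_i$ for all $i<j$. From $p_m>p_0$ we get $p_{i+m}>p_i$ for all $i$. So the ray has no highest vertex, and there are infinitely many records.

*At one record, create a fixed point.* Let $j$ be the first record with $j>m$, and put $N=\max_{i<j}p_i$. Then $M\le N<p_j$. Since $n\ge2$, there is $b\in X$ with $b\ne a_j^{\pm1}$. Redefine $\rho(b)$ so that it keeps its edges below $N$ and fixes $p_j$.

The first $j$ edges of the ray survive, because the last is not a $b$-edge and the others are below $N$. In particular we still have $p_m>p_0$. So the ray of the new action, which we again call $(p_i)$, has a record $l>j$.

*At this later record, straighten the ray.* Put $N'=\max_{i<l}p_i$, so that $p_j\le N'<p_l$. Keep the edges below $N'$ and the $l$-th edge of the ray. Discard all other edges, and prescribe
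$$a_{l+i}:\ p_l+i-1\longmapsto p_l+i\qquad(i\ge1).$$
The kept edges come from a single action. They lie in $(-\infty,p_l]$, and only the $l$-th edge of the ray touches $p_l$. The new edges lie in the successive unit intervals above $p_l$. By $(**)$, the edges of each generator therefore form a strictly increasing partial map.

Its domain is the union of a closed half-line and a closed discrete set. Extend it to a homeomorphism of $\mathbb R$ by linear interpolation, with slope $1$ after the last point of the domain if there is one. This defines $\rho'$.

The action $\rho'$ agrees with the original action below $M$, and its ray tends to $+\infty$. For $y=a_j\cdots a_1$, the element $y^{-1}by$ fixes $p$. ∎

**Lemma 3.** Let $f,g,\tau\in\mathrm{Homeo}_+(\mathbb R)$ satisfy $\tau f=g\tau$ on $(-\infty,p]$ and $f^kp\to+\infty$. Then there are $z\le+\infty$ and an increasing homeomorphism $\varphi:\mathbb R\to(-\infty,z)$ such that $\varphi f=g\varphi$, and $\varphi=\tau$ on $(-\infty,p]$. If $z$ is finite, then $gz=z$.

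*Proof.* Note that $fp>p$. For $k\ge0$ put
$$\varphi=g^k\tau f^{-k}\quad\text{on }(-\infty,f^kp].$$
These definitions are consistent because $g\tau f^{-1}=\tau$ on $(-\infty,p]$, and their domains exhaust $\mathbb R$. So $\varphi$ is continuous and strictly increasing, it extends $\tau|_{(-\infty,p]}$, and $\varphi f=g\varphi$. Its image is thus a $g$-invariant interval $(-\infty,z)$. ∎

The next lemma is due to Adeleke and Holland [AH]; see also [HT] and [AB]. We include the known proof.

**Lemma 4.** For every increasing homeomorphism $g$ of an interval $J$, there is an action of $F$ on $J$ in which $w$ acts as $g$.

*Proof.* Prescribe $a_i:i-1\mapsto i$ for all $i\in\mathbb Z$. By $(**)$ and linear interpolation, this extends to an action $\sigma$ on $\mathbb R$, with unused generators acting trivially. Since $\sigma(w)$ sends $km$ to $(k+1)m$ for every $k\in\mathbb Z$, it has no fixed point.

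Any two fixed-point-free increasing homeomorphisms of open intervals are conjugate, by a possibly decreasing homeomorphism. So each component of $J\setminus\mathrm{Fix}(g)$ carries a conjugate of $\sigma$ in which $w$ acts as $g$. Use these actions, and let $F$ fix $\mathrm{Fix}(g)$ pointwise. ∎

## 4. Proof of Theorem A

Write $G=F*_{w=h}H$. After conjugating the basis $X$, we may assume that $w$ is cyclically reduced.

**Countable $H$.** Use the standard setup with generating set $X\cup H$, and let $p$ be the highest vertex of $B$. Inverting $w$ and $h$ if necessary, assume $\rho(w)p>p$. Apply Lemma 2 to $\rho|_F$ to get $\rho'$.

By $(*)$ we have $\rho'(w)=\rho(h)$ on $(-\infty,p]$. Lemma 3 with $\tau=\mathrm{id}$ gives $\varphi:\mathbb R\to(-\infty,z)$, equal to the identity on $(-\infty,p]$, with $\varphi\rho'(w)=\rho(h)\varphi$.

Let $F$ act on $(-\infty,z)$ by $\varphi\rho'\varphi^{-1}$. If $z$ is finite, use Lemma 4 to let $F$ act on $[z,\infty)$ with $w$ acting as $\rho(h)$. Now $w$ acts as $\rho(h)$ on all of $\mathbb R$, so this action and $\rho|_H$ together define an action of $G$.

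Since $\varphi$ is the identity on $(-\infty,p]$, this action has all the edges of $B$, and a conjugate of an element of $X$ fixes $p$. Lemma 1 finishes the proof.

**Arbitrary $H$.** Fix the order $<$, the set $S$, and words in $X\cup H$ for the elements of $S$. Consider the countable subgroups $H_0\le H$ that contain $h$ and the $H$-letters of these words.

Apply the proof above to $G_0=F*_{w=h}H_0\le G$. The element it finds in the stabilizer of $0$ is $c=(y\gamma)^{-1}b(y\gamma)$. Here $\gamma$ is the $<$-largest suffix of the chosen words, and $y,b$ come from Lemma 2. The choice between $w$ and $w^{-1}$, and the record $j$, are determined by comparisons in $(G,<)$. So we may take the same $c$ for all $H_0$.

Fix $\varepsilon=\pm1$. For each $H_0$, consider the subsets $P\subseteq G$ such that $P\cap G_0$ is the positive cone of a left order on $G_0$ and contains $S\cup\{c^\varepsilon\}$. They form a nonempty closed subset of $\{0,1\}^G$. These closed sets shrink as $H_0$ grows, so by compactness they have a common point. That point is a positive cone of $G$ containing $S\cup\{c^\varepsilon\}$. This holds for both signs, so $S$ does not isolate $<$. ∎

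## 5. Proof of Theorem B

After multiplying $t$ on both sides by elements of $F$, we may assume that $u$ and $v$ are cyclically reduced. Use the standard setup with generating set $X\cup\{t\}$. Let $p$ be the highest vertex of $B$, and put $q=\rho(t)p$. Add the edge $p\to q$ to $B$. It is then the highest $t$-edge of $B$.

Inverting both $u$ and $v$ if necessary, assume $\rho(u)p>p$, and hence $\rho(v)q>q$. Let $M$ be the highest vertex in the union of the path of $u$ from $p$ and the path of $v$ from $q$. Then $B$ is below $M$. Exchanging $(t,u,p)$ with $(t^{-1},v,q)$ if necessary, assume that $M$ lies on the path of $u$. The edge $p\to q$ is still the highest $t$-edge of $B$.

Apply Lemma 2 to $\rho|_F$, $u$ and $p$ to get $\rho'$. By $(*)$ applied to both paths, $\rho(t)\rho'(u)=\rho'(v)\rho(t)$ on $(-\infty,p]$. Lemma 3 gives $\varphi:\mathbb R\to(-\infty,z)$, equal to $\rho(t)$ on $(-\infty,p]$, with $\varphi\rho'(u)=\rho'(v)\varphi$. On $\mathbb R$, let $F$ act by $\rho'$ and $t$ by $\varphi$. If $z=+\infty$, this is an action of $G$.

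If $z$ is finite, we make $t$ surjective as in [AB]. The interval $J_0=[z,\infty)$ is $v$-invariant. Append copies $J_1<J_2<\cdots$ of $J_0$ to the right of $\mathbb R$, and let $t$ map $J_{i+1}$ to $J_i$ by the identification. Using Lemma 4 inductively, let $F$ act on $J_{i+1}$ with $u$ acting as $t^{-1}\circ v|_{J_i}\circ t$. This gives an action of $G$ on $\mathbb R\cup J_1\cup J_2\cup\cdots$.

In both cases the action has all the edges of $B$, and a conjugate of an element of $X$ fixes $p$. Lemma 1 finishes the proof. ∎

## 6. Positive equations and Theorem C

For $g_1,\dots,g_k\in\mathrm{Homeo}_+(\mathbb R)$, put $W(T)=g_kT\cdots g_1T$. We call $W(T)=\mathrm{id}$ a *positive equation of degree $k$*.

Given $T\in\mathrm{Homeo}_+(\mathbb R)$ and $x\in\mathbb R$, define the *sequence of $x$* by $x_1=x$ and $x_{i+1}=g_iTx_i$. Thus $x_{k+1}=W(T)x$. Put
$$d(T,x)=\max(x_1,\dots,x_k).$$
This is strictly increasing in $x$. Changing $T$ only on $(d(T,q),\infty)$ does not change the sequence of any $x\le q$.

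**Proposition 5.** For every positive equation of degree $k\ge1$, the following hold in $\mathrm{Homeo}_+(\mathbb R)$.

(a) If $W(\tau)p=p$, then there is $T$ with $T=\tau$ on $(-\infty,d(\tau,p)]$ and $W(T)=\mathrm{id}$ on $[p,\infty)$.

(b) There is $T$ with $W(T)=\mathrm{id}$.

Part (b) in degree $2$ appears in [HT]. In [AB], square roots are used to continue partial solutions in degree $3$. We turn that idea into an induction.

*Proof.* Assume (b) in all degrees less than $k$. Call the equation *degenerate* if $g_1y=\dots=g_ky$ for some $y\in\mathbb R$.

**Step 1: (a) holds if the equation is nondegenerate, or if (b) is also known in degree $k$.**

Consider the pairs $(T,q)$ such that $q\ge p$, $T=\tau$ on $(-\infty,d(\tau,p)]$, and $W(T)=\mathrm{id}$ on $[p,q]$. One such pair is $(\tau,p)$. Order the pairs by declaring $(T,q)\prec(T',q')$ if $q<q'$ and $T'=T$ on $(-\infty,d(T,q)]$.

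*No pair $(T,q)$ is maximal.* Let $(x_i)$ be the sequence of $q$, put $d=d(T,q)$, and let $j$ be the number of indices $i\le k$ with $x_i=d$. If $j=k$, then $g_i(Td)=d$ for all $i$, and the equation is degenerate. So under either hypothesis, (b) is available in degree $j$.

We replace $T$ by $Ts$, where $s\in\mathrm{Homeo}_+(\mathbb R)$ is the identity on $(-\infty,d]$. When $W(Ts)$ is evaluated near $q$, the occurrences of $s$ with $x_i<d$ act trivially, by continuity. Deleting them gives
$$W(Ts)=f_j\,s\,f_{j-1}\cdots f_1\,s\,f_0\quad\text{near }q,$$
where $f_0,\dots,f_j$ are products of $T$ and the $g_i$. They satisfy $f_0q=d$ and $f_jd=q$, and $f_1,\dots,f_{j-1}$ fix $d$. Thus
$$(f_0f_j)\,s\,f_{j-1}\cdots f_1\,s=\mathrm{id}$$
is a positive equation of degree $j$ on $(d,\infty)\cong\mathbb R$. Choose $s$ on $(d,\infty)$ to solve it. Then $W(Ts)=\mathrm{id}$ on $[q,q+\delta]$ for some $\delta>0$, and $(T,q)\prec(Ts,q+\delta)$.

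*Passing to the limit.* By Zorn's lemma, some nonempty chain has no upper bound. Along this chain, the restrictions $T|_{(-\infty,d(T,q)]}$ combine into an increasing homeomorphism $T_\infty:(-\infty,\alpha)\to(-\infty,\beta)$.

For each pair, the sequence of $q$ closes up: $x_{k+1}=x_1$. So $d=d(T,q)$ satisfies
$$d\le\max_i g_i(Td),\qquad Td\le\max_i g_i^{-1}(d).$$
Hence $\alpha$ and $\beta$ are both finite or both infinite, and $T_\infty$ extends to an element of $\mathrm{Homeo}_+(\mathbb R)$.

We have $W(T_\infty)=\mathrm{id}$ on $[p,q_\infty)$, where $q_\infty$ is the supremum of $q$ along the chain. If $q_\infty$ were finite, then by continuity $(T_\infty,q_\infty)$ would be an upper bound. So $q_\infty=+\infty$, and $T_\infty$ satisfies (a).

**Step 2: (b) holds if the equation is nondegenerate.**

Let $\tau_\lambda$ be translation by $\lambda$. The function $\lambda\mapsto W(\tau_\lambda)0$ is continuous and tends to $\pm\infty$ as $\lambda\to\pm\infty$. So it vanishes somewhere, and Step 1 gives $T$ with $W(T)=\mathrm{id}$ on $[0,\infty)$.

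Apply Step 1 again, to $T$ and $0$, with the orientation of $\mathbb R$ reversed. This makes the equation hold on $(-\infty,0]$. It changes $T$ only below the lowest term of the sequence of $0$, so the equation still holds on $[0,\infty)$.

**Step 3: the general case.**

Substituting $g_1^{-1}T$ for $T$, we may assume in (b) that $g_1=\mathrm{id}$. Let $C$ be the set of common fixed points of the $g_i$. Each component of $\mathbb R\setminus C$ is invariant under all the $g_i$, and the equation is nondegenerate on it. Solve the equation on each component by Step 2, and put $T=\mathrm{id}$ on $C$. This proves (b) in degree $k$, and Step 1 then gives (a). ∎

**Proof of Theorem C.** After conjugating and renumbering, the relator is $r=w_kt\cdots w_1t$. By Proposition 5(b), every action of $F$ on $\mathbb R$ extends to $G$. In particular, the elements of $X$ are nontrivial in $G$.

Use the standard setup with generating set $X\cup\{t\}$, and let $p$ be the highest vertex of $B$. Add to $B$ the closed path of $r$ from $p$, and let $M$ be the highest vertex of the enlarged graph. Some letter $a\in X^{\pm1}$ moves $M$ up. Lemma 2, applied to the word $a$ and the point $M$, gives an action $\rho'$ of $F$ that agrees with $\rho|_F$ below $M$ and in which a conjugate of a generator fixes $M$.

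Put $g_i=\rho'(w_i)$ and $\tau=\rho(t)$. By $(*)$ applied to the word $r$, we have $W(\tau)=\mathrm{id}$ on $(-\infty,p]$. Take $T$ from Proposition 5(a). The sequences of the points $x\le p$ are unchanged, so $W(T)=\mathrm{id}$ on all of $\mathbb R$. Thus $\rho'$ and $t\mapsto T$ define an action of $G$.

Every $t$-edge of $B$ starts at or below $d(\tau,p)$, so this action has all the edges of $B$. The vertex $M$ has nontrivial stabilizer, and Lemma 1 finishes the proof. ∎

Alonso and Brum also ask whether any one-relator group on at least three generators can have an isolated order. We do not settle that question.

## References

[AB] J. Alonso and J. Brum, *Spaces of orders of some one-relator groups*, Algebr. Geom. Topol. 18 (2018), 4161–4185; arXiv:1712.00066.

[ABR] J. Alonso, J. Brum and C. Rivas, *Orderings and flexibility of some subgroups of $\mathrm{Homeo}_+(\mathbb R)$*, J. London Math. Soc. 95 (2017); arXiv:1605.07671.

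[AH] S. A. Adeleke and W. C. Holland, *Representation of order automorphisms by words*, Forum Math. 6 (1994).

[DNR] B. Deroin, A. Navas and C. Rivas, *Groups, Orders, and Dynamics*, arXiv:1408.5805.

[HT] W. C. Holland and B. Tsaban, *The conjugacy problem and related problems in lattice-ordered groups*, Internat. J. Algebra Comput. 15 (2005); arXiv:math/0507041.

[M] S. H. McCleary, *Free lattice-ordered groups represented as o-2-transitive ℓ-permutation groups*, Trans. Amer. Math. Soc. 290 (1985).

[N] A. Navas, *On the dynamics of (left) orderable groups*, Ann. Inst. Fourier 60 (2010).

[R] C. Rivas, *Left-orderings on free products of groups*, J. Algebra 350 (2012); arXiv:1106.2094.
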